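\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ass}{\operatorname{Ass}}
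\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title{On the gap between $F$-thresholds and $F$-pure thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35; Secondary 13H10, 14B05.}
\keywords{$F$-thresholds, $F$-pure thresholds, strong $F$-regularity, Gorenstein rings, $F$-signature.}

\begin{abstract}
We prove that an $F$-finite $F$-pure local ring is strongly $F$-regular if the $F$-threshold and the $F$-pure threshold of its maximal ideal differ by less than $1$, and Gorenstein if they differ by less than $1/2$. Both constants are optimal. For standard graded algebras, we characterize the equality of the two thresholds, and we give a sharp lower bound for the $F$-signature in terms of their difference. We also show that $F$-thresholds can be irrational, even for the maximal ideal of a strongly $F$-regular hypersurface.
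\end{abstract}

\maketitle

\section{Introduction}

The log canonical threshold has two counterparts in prime characteristic. The $F$-pure threshold $\fpt(\fa)$ of Takagi and Watanabe \cite{TW} records which powers of an ideal $\fa$ contain elements along which Frobenius splits. The $F$-threshold $c^J(\fa)$ \cite{MTW,HMTW} records which powers of $\fa$ lie in the Frobenius powers of a second ideal $J$. De Stefani, N\'u\~nez-Betancourt, and P\'erez proved that the limit defining $c^J(\fa)$ always exists \cite[Theorem 3.4]{DNP}. In this article we study, for an $F$-finite $F$-pure ring $(R,\m,K)$ that is local or standard graded, the non-negative number
\[
\gamma(R)=c^\m(\m)-\fpt(\m),
\]
which we call the \emph{gap} of $R$.

The gap vanishes for regular rings, and also for some singular ones. If $R$ is a $d$-dimensional standard graded Gorenstein algebra with $\gamma(R)=0$, then $R$ is strongly $F$-regular, and its $F$-signature and multiplicity satisfy $s(R)\geq \e(R)/d!$ \cite[Theorem 6.13]{DNP}. Using work of Singh, Takagi, and Varbaro \cite{STV}, this was extended to normal Cohen-Macaulay standard graded algebras with Noetherian anti-canonical cover \cite[Corollary 6.16]{DNP}. Pande's solution \cite{PandeGor} of a conjecture of Hirose, Watanabe, and Yoshida \cite{HWY} makes the assumption on the cover unnecessary. For local rings, FakhriVaighan \cite{FV}, relying on \cite{DNS}, obtained strong $F$-regularity when the associated graded ring is Gorenstein, $F$-pure, and has gap zero. The following problems are posed in \cite{DNP}.

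\begin{question}[{\cite[Questions 1.1 and 6.19]{DNP}}]\label{Q}
Which rings have gap zero? In particular, must a standard graded algebra with gap zero be $F$-rational?
\end{question}

Our first result answers the second question affirmatively. It needs neither a grading nor any assumption on the singularities beyond $F$-purity, and it turns the Gorenstein hypothesis into a conclusion. It also determines the full range of gaps for which each conclusion holds.

\begin{theoremx}[{see Theorem \ref{ThmGap} and Example \ref{ExSharp}}]\label{A}
Let $(R,\m,K)$ be an $F$-finite $F$-pure ring, either local or standard graded.
\begin{enumerate}
\item If $\gamma(R)<1$, then $R$ is strongly $F$-regular.
\item If $\gamma(R)<1/2$, then $R$ is Gorenstein.
\end{enumerate}
In every characteristic, (1) can fail when $\gamma(R)=1$, and (2) can fail when $\gamma(R)=1/2$.
\end{theoremx}

With Theorem \ref{A} at hand, we answer the first part of Question \ref{Q} for standard graded algebras. The criterion involves only the first Frobenius power of $\m$. For local rings, Theorem \ref{ThmSocle} gives a similar test for the existence of an $\m$-primary ideal $\fa$ with $\fpt(\fa)=c^\m(\fa)$.

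\begin{theoremx}[{see Theorem \ref{ThmCriterion}}]\label{B}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra of characteristic $p$, with $a$-invariant $a(R)$. Then $\fpt(\m)=c^\m(\m)$ if and only if $R$ is Gorenstein and $\m^{1-a(R)(p-1)}\subseteq\m^{[p]}$.
\end{theoremx}

Next, we double the lower bound of \cite{DNP} for the $F$-signature, which makes it sharp, and we extend it to every gap smaller than one.

\begin{theoremx}[{see Theorem \ref{ThmSig} and Example \ref{ExSharp}}]\label{C}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra of dimension $d\geq 2$. If $\gamma(R)<1$, then
\[
s(R)\geq \frac{2\e(R)}{d!}\,\bigl(1-\gamma(R)\bigr)^d.
\]
For all $d\geq2$ and $n\geq 1$, equality is attained by a ring of dimension $d$ and gap $1-1/n$. If $\gamma(R)=0$, equality holds exactly when $a(R)=-2$.
\end{theoremx}

We prove the same bound for local hypersurfaces with gap zero (Theorem \ref{ThmHyp}). We do not know whether it holds for all local rings.

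Finally, we ask what kind of number the limit $c^J(\fa)$ can be. It is rational for regular rings essentially of finite type over an $F$-finite field \cite{BMS}, and $c^\m(\m)$ is rational for cones over smooth projective curves \cite{Li}. The characteristic zero analogues of Rodr\'iguez-Villalobos and Schwede are always rational \cite{RVS}. On the other hand, Brenner found irrational Hilbert-Kunz multiplicities \cite{Brenner}, and Ajit found irrational $F$-jumping numbers in rings that are not $\QQ$-Gorenstein \cite{Ajit}. In singular rings $F$-jumping numbers and $F$-thresholds are different invariants, and we know of no earlier example of an irrational $F$-threshold.

\begin{theoremx}[{see Theorem \ref{ThmIrr}}]\label{D}
Let $K$ be an algebraically closed field of prime characteristic, and let $n\geq4$. There is a strongly $F$-regular standard graded hypersurface $(R,\m,K)$ such that
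\[
c^\m(\m)-\sin^2\left(\frac{\pi}{2n}\right)\in\ZZ.
\]
In particular, $F$-thresholds can be irrational, of arbitrarily large degree over $\QQ$.
\end{theoremx}

\section{Notation and preliminaries}

All rings are commutative and Noetherian, of prime characteristic $p$, and $q=p^e$ with $e\geq1$. By $(R,\m,K)$ we denote a local ring, or a standard graded $K$-algebra with its irrelevant maximal ideal. We write $\lambda(M)$ for the length of a module, and $\ord(g)$ for the $\m$-adic order of an element. In the graded case, $a(R)$ is the largest degree in which $H^{\dim R}_\m(R)$ is nonzero.

Suppose that $R$ is $F$-finite. We view $\cC_e=\Hom_R(F^e_*R,R)$ as the set of additive maps $\varphi\colon R\to R$ with $\varphi(r^qx)=r\varphi(x)$. Such a map sends ideals to ideals, and
\[
\varphi(J^{[q]}\fb)=J\varphi(\fb)
\]
for all ideals $J$ and $\fb$. The splitting ideals of Aberbach and Enescu \cite{AE} are
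\[
I_e=\{f\in R\mid \varphi(f)\in\m\text{ for all }\varphi\in\cC_e\}\supseteq\m^{[q]}.
\]
If $f\notin I_e$, with $f$ homogeneous in the graded case, then $\varphi(f)=1$ for some $\varphi\in\cC_e$, which can be taken homogeneous in the graded case. The ring $R$ is $F$-pure if and only if the $I_e$ are proper, and it is strongly $F$-regular if and only if $\bigcap_e I_e=0$. In the latter case $R$ is a normal Cohen-Macaulay domain \cite{HH}.

\begin{definition}[\cite{TW,HMTW,DNP}]
Let $(R,\m,K)$ be $F$-finite, and let $\fa\subseteq\m$ be an ideal. We set
\[
\nu_\fa(q)=\max\{t\in\NN\mid\fa^t\not\subseteq\m^{[q]}\},\qquad c^\m(\fa)=\lim_{e\to\infty}\frac{\nu_\fa(q)}{q}.
\]
If $R$ is $F$-pure, we also set
\[
b_\fa(q)=\max\{t\in\NN\mid\fa^t\not\subseteq I_e\},\qquad \fpt(\fa)=\lim_{e\to\infty}\frac{b_\fa(q)}{q}.
\]
We drop the subscript when $\fa=\m$.
\end{definition}

Note that $b_\fa(q)\leq\nu_\fa(q)$. The $F$-signature of a $d$-dimensional ring is $s(R)=\lim_e\lambda(R/I_e)/q^d$ \cite{Tucker}. We use the following standard facts.

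\begin{remark}\label{RemDual}
Let $R$ be an $F$-finite Cohen-Macaulay local ring. It is a quotient of a regular ring \cite[Remark 13.6]{Gabber}, so it has a canonical module $\omega$, and $\Hom_R(F^e_*R,\omega)\cong F^e_*\omega$ \cite[Theorem 3.3.7]{BH}. Explicitly, there is an additive map $T\colon\omega\to\omega$, with $T(r^qz)=rT(z)$, such that every $R$-linear map $F^e_*R\to\omega$ has the form $x\mapsto T(xz)$ for a unique $z\in\omega$. This description is compatible with localization.

If $R$ is Gorenstein, there is $\Phi\in\cC_1$ such that, for each $e$, every map in $\cC_e$ has the form $x\mapsto\Phi^e(xz)$. Hence $I_e=\{g\mid\Phi^e(gR)\subseteq\m\}$. The same holds for a standard graded Gorenstein algebra. In that case $\omega=R(a(R))$, and $\Phi^e$ sends degree $j$ to degree $(j+a(R)(q-1))/q$. If $R$ is also $F$-pure, it follows that $b(q)=-a(R)(q-1)$ and $\fpt(\m)=-a(R)$; see \cite{DN}.
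\end{remark}

\begin{remark}\label{RemGen}
If $R$ is standard graded, then $\nu(q)$ is the top degree of $R/\m^{[q]}$. By Nakayama's Lemma, $R$ is generated over its subring of $q$-th powers by forms of degree at most $\nu(q)$.
\end{remark}

\begin{remark}[{\cite[Lemma 1.6]{Fedder}}]\label{RemFedder}
Let $(S,\n)$ be a polynomial or power series ring over an $F$-finite field, and let $R=S/(f)$. The image of $g\in S$ lies in $I_e$ if and only if $gf^{q-1}\in\n^{[q]}$.
\end{remark}

\section{The gap between $\fpt(\m)$ and $c^\m(\m)$}

In this section we prove Theorem \ref{A}. A small gap produces an element outside $I_e$ that is close to the socle of $R/\m^{[q]}$, and this is the only information that we use. We begin by measuring it. Until Theorem \ref{ThmGap}, $(R,\m,K)$ is an $F$-finite $F$-pure local ring.

\begin{definition}
We set
\[
\delta(q)=\min\{t\in\NN\mid(\m^{[q]}:\m^{t+1})\not\subseteq I_e\}
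\quad\text{and}\quad
\delta(R)=\liminf_{e\to\infty}\frac{\delta(q)}{q}.
\]
For each $e$, we fix $f_e\in R$ and $\varphi_e\in\cC_e$ such that
\begin{equation}\label{EqKey}
\varphi_e(f_e)=1\qquad\text{and}\qquad f_e\,\m^{\delta(q)+1}\subseteq\m^{[q]}.
\end{equation}
\end{definition}

\begin{lemma}\label{LemDelta}
If $\m^k\subseteq\fa\subseteq\m$, then $\delta(R)\leq k\,(c^\m(\fa)-\fpt(\fa))$. In particular, $\delta(R)\leq\gamma(R)$.
\end{lemma}
\begin{proof}
Take $f\in\fa^{b_\fa(q)}\smallsetminus I_e$, and let $t=\nu_\fa(q)-b_\fa(q)+1$. Then $f\m^{kt}\subseteq\fa^{\nu_\fa(q)+1}\subseteq\m^{[q]}$, so $\delta(q)<kt$. Now divide by $q$ and pass to the limit.
\end{proof}

\begin{proposition}\label{PropFreg}
If $\delta(R)<1$, then $R$ is strongly $F$-regular.
\end{proposition}
\begin{proof}
Suppose that $P=\bigcap_eI_e$ is nonzero, and choose $u\in P\smallsetminus\m P$. Since $R$ is $F$-pure, $u\in\m$. Since $\cC_{e'}\circ\cC_e\subseteq\cC_{e+e'}$, we have $\varphi_e(P)\subseteq P$. Choose $e$ with $\delta(q)+1\leq q-1$. By \eqref{EqKey},
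\[
u=\varphi_e(f_eu^{q-1}\cdot u)\in\varphi_e(\m^{[q]}P)\subseteq\m P,
\]
a contradiction.
\end{proof}

To reach the optimal constant in the second part of Theorem \ref{A}, we need a containment of Zariski-Nagata type for primes of height one.

\begin{proposition}\label{PropZN}
Suppose that $\delta=\delta(R)<1$. Let $\fp$ be a prime of height one, and let $v_\fp$ be the valuation of $R_\fp$. Then
\[
\ord(g)\geq(1-\delta)\,v_\fp(g)
\]
for every nonzero $g\in R$. Equivalently, $\fp^{(t)}\subseteq\m^{\lceil(1-\delta)t\rceil}$ for all $t\in\NN$.
\end{proposition}
\begin{proof}
By Proposition \ref{PropFreg}, $R$ is a normal domain, so $v_\fp$ is defined. We use induction on $r=\ord(g)$. If $r=0$, then $g$ is a unit and there is nothing to prove.

Let $r\geq1$, and let $q$ run through a sequence along which $\delta(q)/q\to\delta$. Set $k=\lceil(\delta(q)+1)/r\rceil$. Then $k/q\to\delta/r<1$, so we may assume that $k\leq q$. By \eqref{EqKey} we have $f_eg^k\in\m^{[q]}$, and therefore
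\[
g=\varphi_e(f_eg^k\cdot g^{q-k})\in\m\fb,\qquad\text{where }\fb=\varphi_e(g^{q-k}R).
\]
Since $g\notin\m^{r+1}$, there is $u\in\fb$ with $\ord(u)\leq r-1$. Localizing $\varphi_e$ at $\fp$ and pulling out $q$-th powers of a uniformizer, we see that $v_\fp(u)\geq\lfloor(q-k)v_\fp(g)/q\rfloor$. The induction hypothesis, applied to $u$, gives
\[
r-1\geq(1-\delta)\left(\Bigl(1-\frac kq\Bigr)v_\fp(g)-1\right).
\]
In the limit, this becomes $r-\delta\geq(1-\delta)\frac{r-\delta}{r}v_\fp(g)$. As $r-\delta>0$, the claim follows.
\end{proof}

The next proof compares a section of the canonical module with the divisor of a Frobenius splitting. On a projective variety, this comparison is also the starting point of Pande's argument \cite{PandeGor}.

\begin{proposition}\label{PropGor}
If $\delta(R)<1/2$, then $R$ is Gorenstein.
\end{proposition}
\begin{proof}
By Proposition \ref{PropFreg}, $R$ is a normal Cohen-Macaulay domain. Let $\omega$ be its canonical module, and fix $w\in\omega\smallsetminus\m\omega$. For each prime $\fp$ of height one, write $R_\fp w=\fp^{n_\fp}\omega_\fp$ with $n_\fp\geq0$. Suppose that $R$ is not Gorenstein. Then $\omega\neq Rw$. Since $R$ is normal and $\omega$ is torsion-free of rank one, some $n_\fp$ is positive.

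Fix $e$. With $T$ as in Remark \ref{RemDual}, there is a nonzero $z\in\omega$ such that $\varphi_e(x)w=T(xz)$ for all $x\in R$. Write $z=gw$, with $g$ in the fraction field of $R$. We claim that
\[
v_\fp(g)\geq(q-1)n_\fp\quad\text{for every prime $\fp$ of height one}.
\]
Indeed, write $w=t^{n_\fp}w_0$, where $t$ is a uniformizer of $R_\fp$ and $w_0$ generates $\omega_\fp$. There is $z_0\in\omega_\fp$ with $\varphi_e(x)w_0=T(xz_0)$ for all $x\in R_\fp$. By uniqueness, $z=t^{qn_\fp}z_0$, which lies in $t^{(q-1)n_\fp}R_\fp w$.

The claim shows that $g\in R$, and Proposition \ref{PropZN} gives $\ord(g)\geq(1-\delta(R))(q-1)$. Since $1-\delta(R)>\delta(R)$, we can choose $e$ so that this number is at least $\delta(q)+1$. Then $f_eg\in\m^{[q]}$, and
\[
w=\varphi_e(f_e)w=T(f_egw)\in T(\m^{[q]}\omega)\subseteq\m\omega,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{ThmGap}
Let $(R,\m,K)$ be an $F$-finite $F$-pure ring, either local or standard graded. If $\gamma(R)<1$, then $R$ is strongly $F$-regular. If $\gamma(R)<1/2$, then $R$ is also Gorenstein.
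\end{theorem}
\begin{proof}
In the graded case $\gamma(R)=\gamma(R_\m)$, and both properties can be checked on $R_\m$. Thus we may assume that $R$ is local, and we apply Lemma \ref{LemDelta} and Propositions \ref{PropFreg} and \ref{PropGor}.
\end{proof}

\section{A characterization of the equality $\fpt(\m)=c^\m(\m)$}

Although the two thresholds are limits, we show in this section that their equality can be detected at $e=1$. We treat local rings first.

\begin{theorem}\label{ThmSocle}
Let $(R,\m,K)$ be an $F$-finite $F$-pure local ring of positive dimension. The following are equivalent.
\begin{enumerate}
\item $\fpt(\fa)=c^\m(\fa)$ for some $\m$-primary ideal $\fa$.
\item $(\m^{[p]}:\m)\not\subseteq I_1$.
\item $(\m^{[q]}:\m)\not\subseteq I_e$ for every $e\geq1$.
\end{enumerate}
If they hold, then $R$ is Gorenstein and strongly $F$-regular.
\end{theorem}
\begin{proof}
Assume (1). By Lemma \ref{LemDelta}, $\delta(R)=0$, so $R$ is Gorenstein and strongly $F$-regular by Propositions \ref{PropFreg} and \ref{PropGor}. Choose $e$ with $\delta(pq)<q$. By \eqref{EqKey} and Remark \ref{RemDual}, some multiple $f$ of $f_{e+1}$ satisfies $\Phi^{e+1}(f)=1$ and $\m^{[q]}f\subseteq\m^{[pq]}$. Let $u=\Phi^e(f)$. Then $\Phi(u)=1$ and $\m u\subseteq\Phi^e(\m^{[pq]})\subseteq\m^{[p]}$. This proves (2).

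Assume (2), and take $u\in(\m^{[p]}:\m)$ and $\varphi\in\cC_1$ with $\varphi(u)=1$. Note that $u\in\m$, because $\dim R>0$. Write $[i]=(p^i-1)/(p-1)$ for $i\geq0$. Induction on $i$ shows that
\begin{equation}\label{EqIterate}
\varphi^i(u^{[i]})=1\qquad\text{and}\qquad \m\, u^{[i]}\subseteq\m^{[p^i]}.
\end{equation}
This proves (3), which in turn contains (2).

It remains to deduce (1) from \eqref{EqIterate}. Let $\mu$ be the number of generators of $\m$, and set $N=\mu p^2$ and $\fa=(u)+\m^N$. Then $b_\fa(q)\geq[e]$, so it suffices to show that $\nu_\fa(q)\leq[e]$. That is, we need
\[
u^{[e]+1-j}\,\m^{Nj}\subseteq\m^{[q]}\qquad\text{for }0\leq j\leq[e]+1.
\]
For $j=0$ this follows from \eqref{EqIterate}. For $j\geq1$, let $i\leq e$ be the least integer with $[i]\geq j-1$. Then $p^i\leq p^2j$, and so $\m^{Nj}\subseteq\m^{\mu p^i}\subseteq\m^{[p^i]}$. Moreover, $[e]+1-j\geq[e]-[i]=p^i[e-i]$. Hence the ideal in question lies in $(\m\, u^{[e-i]})^{[p^i]}\subseteq\m^{[q]}$.
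\end{proof}

For the maximal ideal of a graded ring, we use the following recursions.

\begin{lemma}\label{LemRec}
Let $(R,\m,K)$ be an $F$-finite standard graded algebra.
\begin{enumerate}
\item We have $\nu(pq)\leq q\,\nu(p)+\nu(q)$. Hence $\nu(q)\leq\nu(p)\frac{q-1}{p-1}$.
\item If $R$ is $F$-pure, then $\nu(pq)\geq q\,\nu(p)+b(q)$ and $b(pq)\geq q\,b(p)+b(q)$. Hence $b(q)\geq b(p)\frac{q-1}{p-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Remark \ref{RemGen}, a form of degree greater than $q\nu(p)+\nu(q)$ is a sum of terms $xy^q$ with $\deg y>\nu(p)$. Each such $y$ lies in $\m^{[p]}$, and (1) follows.

For (2), take $f\in\m^{b(q)}$ and $\varphi\in\cC_e$ with $\varphi(f)=1$. Then $\varphi(fg^q)=g$ for all $g$. Thus $g\notin\m^{[p]}$ implies $fg^q\notin\m^{[pq]}$, and $g\notin I_1$ implies $fg^q\notin I_{e+1}$.
\end{proof}

\begin{theorem}\label{ThmCriterion}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra. The following are equivalent.
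\begin{enumerate}
\item $\fpt(\m)=c^\m(\m)$.
\item $R$ is Gorenstein and $\m^{1-a(R)(p-1)}\subseteq\m^{[p]}$.
\item $b(p)=\nu(p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Theorem \ref{ThmGap}, $R$ is Gorenstein, so both thresholds equal $-a(R)$. Dividing the first inequality of Lemma \ref{LemRec}(2) by $q$ and taking limits, we get
\[
\nu(p)\leq p\,c^\m(\m)-\fpt(\m)=-a(R)(p-1),
\]
which is (2). If (2) holds, then $\nu(p)\leq b(p)$ by Remark \ref{RemDual}, and this gives (3). If (3) holds, Lemma \ref{LemRec} gives $\nu(q)\leq b(q)$ for every $q$, and (1) follows.
\end{proof}

\section{Lower bounds for the $F$-signature}

The proof of Theorem \ref{C} has two ingredients. The first is a symmetry of Hilbert functions. For Gorenstein rings it was used by Sannai and Watanabe \cite{SW} to bound the $F$-signature from above, and Pande \cite{PandeAlpha} used it to compare the $F$-signature with the initial degrees of the ideals $I_e$. The second ingredient is that the gap controls these initial degrees.

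\begin{lemma}\label{LemSym}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra. Fix $e$, and set $b=b(q)$ and $N=q-\nu(q)+b$. Let $f\in R_b$ and a homogeneous $\varphi\in\cC_e$ satisfy $\varphi(f)=1$. Consider the homogeneous ideal $\fc=\{g\mid\varphi(gR)\subseteq\m\}\supseteq I_e$, and let $h(j)=\dim_K(R/\fc)_j$. Then
\begin{enumerate}
\item $h(j)=h(b-j)$ for all $j\in\ZZ$;
\item $h(j)=\dim_KR_j$ for all $j<N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\varphi$ sends $R_j$ to $R_{(j-b)/q}$, which is zero unless $(j-b)/q\in\NN$. Hence $g\in R_j$ lies in $\fc$ if and only if $\varphi(gR_{b-j})=0$. The pairing
\[
(R/\fc)_j\times(R/\fc)_{b-j}\to K,\qquad(g,x)\mapsto\varphi(gx),
\]
is therefore nondegenerate. It is bilinear if $K$ acts on both factors through $q$-th powers. This change of action multiplies both dimensions by $[K:K^q]<\infty$, and (1) follows.

For (2), let $0\neq g\in R_j$ with $j<N$. The ideal $\varphi(gR)$ is nonzero, since it contains $\varphi(fg^q)=g$. By Remark \ref{RemGen}, it is generated by forms $\varphi(gx)$ with $\deg x\leq\nu(q)$. These have degree at most $(j+\nu(q)-b)/q<1$. Thus one of them is a unit, and $g\notin\fc$.
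\end{proof}

\begin{theorem}\label{ThmSig}
Let $(R,\m,K)$ be an $F$-finite $F$-pure standard graded algebra of dimension $d\geq2$, with $\gamma=\gamma(R)<1$. Then
\[
\fpt(\m)\geq2(1-\gamma)\qquad\text{and}\qquad s(R)\geq\frac{2\e(R)}{d!}(1-\gamma)^d.
\]
If $\gamma=0$, then $s(R)=2\e(R)/d!$ if and only if $a(R)=-2$.
\end{theorem}
\begin{proof}
We use the notation of Lemma \ref{LemSym}, with $q\gg0$. Note that $N/q\to1-\gamma$. By Theorem \ref{ThmGap}, $R$ is a domain. Fix a nonzero linear form $\ell$. Since $\dim R/\ell R\geq1$, the function $\dim_KR_j$ is strictly increasing on $\NN$. Now
\[
\dim_KR_{N-1}=h(N-1)=h(b-N+1)\leq\dim_KR_{b-N+1},
\]
so $N-1\leq b-N+1$. This gives the first inequality. It also shows that the intervals $[0,N-2]$ and $[b-N+2,b]$ are disjoint. Summing $h$ over both, we obtain
\begin{equation}\label{EqTwo}
\lambda(R/I_e)\geq\lambda(R/\fc)\geq2\lambda(R/\m^{N-1}).
\end{equation}
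Dividing by $q^d$ and taking limits gives the second inequality.

Suppose that $\gamma=0$. Then $R$ is Gorenstein, $b=-a(R)(q-1)$, and $a(R)\leq-2$. We may take $\varphi=\Phi^e$, so that $\fc=I_e$. If $a(R)=-2$, then $h$ is symmetric about $q-1$. Hence $\lambda(R/I_e)\leq2\lambda(R/\m^q)$, and $s(R)=2\e(R)/d!$.

Now let $a(R)\leq-3$. There is a constant $C$, independent of $q$, such that
\[
h(j+1)-h(j)\leq\dim_K(R/\ell R)_{j+1}\leq Cq^{d-2}\qquad\text{for }0\leq j<b.
\]
By symmetry, $|h(j+1)-h(j)|\leq Cq^{d-2}$ in this range. Since $h(N-1)=\dim_KR_{N-1}$ grows like $q^{d-1}$, there is $0<\varepsilon<1/2$ such that $h(j)\geq\varepsilon q^{d-1}$ for $N\leq j\leq N+\varepsilon q$ and $q\gg0$. These degrees lie strictly between the two intervals used in \eqref{EqTwo}. Therefore $s(R)\geq2\e(R)/d!+\varepsilon^2$.
\end{proof}

We now check that Theorems \ref{ThmGap} and \ref{ThmSig} are sharp.

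\begin{example}\label{ExSharp}
Let $K$ be a perfect field. The ring $K[x,y]/(xy)$ is $F$-pure, with $I_e=\m$ and $\nu(q)=q-1$. It has gap $1$, and it is not strongly $F$-regular.

For $r,n\geq1$ and $m\geq2$, let $R$ be the standard graded Segre-Veronese ring with
\[
R_t=\bigl(K[x_1,\ldots,x_m]_{nt}\bigr)^{\otimes r}.
\]
A monomial of $R$ lies outside $\m^{[q]}$ if and only if the exponents $\alpha_1,\ldots,\alpha_m$ of one of its $r$ factors satisfy $\sum_i\lfloor\alpha_i/q\rfloor\leq n-1$. Hence $\nu(q)=\lfloor((n-1)q+m(q-1))/n\rfloor$.

The ideal $I_e$ is monomial, and a monomial $u$ lies outside it if and only if all its exponents are less than $q$. Indeed, in that case we get a splitting by sending $uv^q$ to $v$ for each monomial $v\in R$, and all other monomials to zero. Conversely, the exponent of each variable is the valuation of a prime $\fp\subseteq\m$ of height one, and $v_\fp(u)\geq q$ forces $\varphi(u)\in\fp$ for all $\varphi\in\cC_e$. Hence $b(q)=\lfloor m(q-1)/n\rfloor$, and
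\[
\fpt(\m)=\frac mn,\qquad\gamma(R)=1-\frac1n.
\]
For $m=3$ and $n=2$ the gap is $1/2$, and $R$ is not Gorenstein because $\fpt(\m)\notin\ZZ$. For $m=2$ we have $d=r+1$ and $\e(R)=r!\,n^r$, and
\[
s(R)=\lim_{e\to\infty}\frac1{q^{d}}\sum_{0\leq nt\leq2q-2}\min\{nt+1,\,2q-1-nt\}^r=\frac{2}{n(r+1)}=\frac{2\e(R)}{d!}\bigl(1-\gamma(R)\bigr)^d.
\]
\end{example}

For hypersurfaces, an infinitesimal translation can take the place of the grading.

\begin{theorem}\label{ThmHyp}
Let $(R,\m,K)$ be an $F$-finite $F$-pure local hypersurface of dimension $d\geq2$. If $\gamma(R)=0$, then $I_e\subseteq\m^{q-1}$ for all $e$, and $s(R)\geq2\e(R)/d!$.
\end{theorem}
\begin{proof}
The ideals $I_e$ commute with completion, so we may assume that $R=S/(f)$, where $S=K[[x_0,\ldots,x_d]]$ has maximal ideal $\n$. Let $\Lambda=S/\n^{[q]}$ and $A=R/\m^{q-1}$, and let $\epsilon_i$ be the image of $x_i$ in $A$. We regard $\Lambda$ and $A$ as subrings of $\Lambda\otimes_KA$. Since $(x_i+\epsilon_i)^q=0$, there is a $K$-algebra map
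\[
\tau\colon\Lambda\to\Lambda\otimes_KA,\qquad x_i\mapsto x_i+\epsilon_i.
\]
Modulo $\n(\Lambda\otimes_KA)$, the element $\tau(g)$ equals the image $\bar g$ of $g$ in $A$. In particular, $\tau(f)\in\n(\Lambda\otimes_KA)$. The element $\Delta=\tau(f)-f$ lies in $(\epsilon_0,\ldots,\epsilon_d)$, so $\Delta^{q-1}=0$. Set $W=\sum_{i=0}^{q-2}(-\Delta)^if^{q-2-i}$. Since $\binom{q-1}{i}\equiv(-1)^i$ modulo $p$, we have
\[
\tau(f)^{q-1}=fW\qquad\text{and}\qquad\tau(f)W=f^{q-1}.
\]

By Theorem \ref{ThmSocle} and Remark \ref{RemFedder}, there is $u\in\Lambda$ such that $\n u\subseteq f\Lambda$ and $\sigma=uf^{q-1}\neq0$. Then $\n\sigma=0$, and $u\tau(f)=fG$ for some $G\in\Lambda\otimes_KA$. If $g\in\Lambda$ represents an element of $I_e$, then $gf^{q-1}=0$, and
\[
\sigma\otimes\bar g=\sigma\tau(g)=u\tau(f)W\tau(g)=GfW\tau(g)=G\,\tau(gf^{q-1})=0.
\]
Thus $\bar g=0$, and $I_e\subseteq\m^{q-1}$.

The ring $\overline R=R/I_e=\Lambda/(0:f^{q-1})$ is Artinian and Gorenstein. To estimate its length we may extend $K$, and assume that it is infinite. Set $t=q-1$. As $\gr_\m(R)$ is Cohen-Macaulay of dimension at least two, there are linear forms $\ell_1,\ldots,\ell_t$ that are nonzerodivisors on it, and such that any two form a regular sequence. Then $(\m^t:\ell_i)=\m^{t-1}$. Moreover, $\bigcap_i(\ell_iR+\m^t)=\m^t$, because the initial form of an element of order less than $t$ in this intersection would be divisible by $\ell_1\cdots\ell_t$. Using $I_e\subseteq\m^t$ and duality in $\overline R$, we obtain
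\[
(0:_{\overline R}\m^t)=\sum_i\bigl(0:_{\overline R}(\ell_iR+\m^t)\bigr)\subseteq\sum_i(0:_{\overline R}\ell_i)\subseteq\m^{t-1}\overline R.
\]
The left side has length $\lambda(R/\m^t)$. Hence $\lambda(\overline R)\geq\lambda(R/\m^{t-1})+\lambda(R/\m^t)$, and the bound on $s(R)$ follows.
\end{proof}

\section{Irrational $F$-thresholds for standard graded hypersurfaces}

In this section we prove Theorem \ref{D}. We first produce an irrational limit in a ring whose grading is not standard, and we then transfer it to a standard graded hypersurface. From now on $K$ is algebraically closed. A \emph{positively graded algebra} is a finitely generated $\NN$-graded $K$-algebra $R$ with $R_0=K$, and $\m$ is its irrelevant maximal ideal. We write $\tp(M)$ for the largest degree in which a graded module of finite length is nonzero, and we set
\[
t_R(q)=\tp(R/\m^{[q]}).
\]
If $R$ is standard graded, then $t_R(q)=\nu(q)$. The first lemma is a graded form of a well-known d\'evissage due to Gruson.

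\begin{lemma}\label{LemSupp}
Let $M$ and $N$ be finitely generated graded modules over a positively graded algebra, with $\Supp N\subseteq\Supp M$. There is a constant $C$ such that $\tp(N/JN)\leq\tp(M/JM)+C$ for all homogeneous $\m$-primary ideals $J$.
\end{lemma}
\begin{proof}
If $N\neq0$, then $\Ass\Hom(M,N)=\Supp M\cap\Ass N$ is not empty, so there is a nonzero homogeneous map $M\to N$. By Noetherian induction, $N$ has a finite filtration whose factors are quotients of shifts of $M$. It induces a filtration of $N/JN$ whose factors are quotients of the same shifts of $M/JM$.
\end{proof}

The source of irrationality is the boundary of the ample cone of an abelian variety. The idea of using such boundaries goes back to Cutkosky \cite{Cutkosky}, and it also underlies \cite{Brenner,Ajit}. On an abelian variety the canonical bundle is trivial, effective divisors are nef, and an ample divisor has nonzero sections and no higher cohomology. In addition, twice an ample divisor is base point free \cite{Mumford}.

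\begin{proposition}\label{PropAb}
For every $n\geq4$ there is a positively graded algebra $R$ such that
\[
t_R(q)=\left(n^2+\sin^2\frac{\pi}{2n}\right)q+O(1).
\]
\end{proposition}
\begin{proof}
Let $E$ be an elliptic curve with origin $o$, let $g=n-1$, and let $X=E^g$. Denote the projections by $z_1,\ldots,z_g$, and put $z_0=z_n=0$. Consider the divisors
\[
H=8n\sum_{i=1}^gz_i^*(o)\qquad\text{and}\qquad L=2\sum_{i=0}^g(z_i-z_{i+1})^*(o).
\]
For integral linear forms $\ell_j$ in the $z_i$, a divisor $\sum c_j\ell_j^*(o)$ is ample if and only if the quadratic form $\sum c_j\ell_j^2$ is positive definite \cite[\S21]{Mumford}. Thus $H$ and $L$ are ample and base point free. The matrix of $\sum(z_i-z_{i+1})^2$ is the Cartan matrix of type $A_g$, whose largest eigenvalue is $4\cos^2(\pi/2n)$. Therefore
\[
\theta:=\inf\{t\in\QQ\mid tH-L\text{ is ample}\}=\frac1n\cos^2\frac{\pi}{2n}<\frac1n.
\]

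Let $B=\bigoplus_{s,t\geq0}H^0(X,sH+tL)$, where the summand of bidegree $(s,t)$ is given degree $ns+t$. Choose nonzero sections $x_1,\ldots,x_n$ of $H$ without common zeros, and nonzero sections $y_1,\ldots,y_n$ of $L$ without common zeros. Let $R\subseteq B$ be the subalgebra that they generate. We compute the top degree of $Q=B/\m^{[q]}B$.

The Koszul complex on $x_1^q,\ldots,x_n^q$, twisted by $sH+tL$, is an exact complex of sheaves. Its $i$-th term is a direct sum of copies of $\mathcal O_X((s-iq)H+tL)$. If $s>gq$, the terms with $i\leq g$ have no higher cohomology, and we get isomorphisms
\begin{equation}\label{EqKoszul}
\bigl[B/(x_1^q,\ldots,x_n^q)B\bigr]_{s,t}\cong H^g\bigl(X,(s-nq)H+tL\bigr)\qquad(s>gq,\ t\geq0).
\end{equation}
They commute with multiplication by sections of multiples of $L$. In particular, $Q_{s,t}=0$ for $s>nq$. By symmetry, $Q_{s,t}=0$ for $t>nq$. Thus $Q$ has finite length, and $B$ is a finitely generated $R$-module. We distinguish three cases.

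If $s\leq gq$ and $Q_{s,t}\neq0$, then $ns+t\leq ngq+nq=n^2q$.

If $s>gq$ and $t\geq q$, then $Q_{s,t}=0$. Indeed, multiplication by $y_1^q$ is surjective on $H^g$, because the zero locus of $y_1$ has dimension $g-1$.

If $s>gq$ and $t<q$, then $Q_{s,t}$ equals the left side of \eqref{EqKoszul}. By Serre duality it is dual to $H^0(X,(nq-s)H-tL)$. This space is zero if $nq-s<\theta t$, and nonzero if $nq-s>\theta t$. So $Q_{s,t}\neq0$ implies $ns+t\leq n^2q+(1-n\theta)t$. Conversely, $Q_{s,t}\neq0$ for $t=q-1$ and $s=nq-\lfloor\theta t\rfloor-1$.

We conclude that $\tp(Q)=(n^2+1-n\theta)q+O(1)$. The $R$-modules $R$ and $B$ have the same support, so $t_R(q)=\tp(Q)+O(1)$ by Lemma \ref{LemSupp}.
\end{proof}

The next lemma replaces an arbitrary system of equations by a single one.

\begin{lemma}\label{LemOneEq}
Let $R=K[w_1,\ldots,w_l]/(f_1,\ldots,f_r)$, where the variables have positive degrees, $r\geq1$, and the $f_i$ are nonzero forms of positive degree. Let $D=p\sum_i\deg f_i$, and let
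\[
R'=\frac{K[w_1,\ldots,w_l,y_1,\ldots,y_r,u,v]}{(uv-\sum_iy_if_i)},\qquad\deg u=\deg v=D,\quad\deg y_i=2D-\deg f_i.
\]
If $z=uy_1\cdots y_r$, then $t_{R'}(q)=t_R(q)+(q-1)\deg z$ for all $q$.
\end{lemma}
\begin{proof}
Let $\n$ be the irrelevant ideal of $R'$. The ring $R'/(\n^{[q]},v)$ is also graded by the total exponent of $u,y_1,\ldots,y_r$. Its top component for this grading is $z^{q-1}\cdot R/\m^{[q]}$, a free $R/\m^{[q]}$-module of rank one. This proves the inequality $\geq$.

For the converse, we first show that
\begin{equation}\label{EqKill}
f_i^{Q}z^{q-Q}\in\n^{[q]}\qquad\text{for every power $Q$ of $p$ with }1\leq Q\leq q.
\end{equation}
This is clear if $Q=q$. Otherwise, let $q'=q/Q\geq2$. Multiplying the relation $y_if_i=uv-\sum_{j\neq i}y_jf_j$ by $z^{q'-1}/y_i$ gives $f_iz^{q'-1}\in\n^{[q']}$, and we take $Q$-th powers.

The ring $R'$ is spanned by monomials that are not divisible by $uv$. By the symmetry between $u$ and $v$, it suffices to bound the degree of a monomial $gz^{q-1}/M\notin\n^{[q]}$, where $g$ is a monomial in the $w_i$, and $M$ is a monomial dividing $z^{q-1}$. Let $j$ be the sum of the exponents of $M$. Then $\deg M\geq Dj$. Let $Q\leq q$ be the least power of $p$ that exceeds every exponent of $M$. Then $Q-1\leq pj$, and $z^{q-Q}$ divides $z^{q-1}/M$. By \eqref{EqKill}, $g$ is nonzero in
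\[
K[w_1,\ldots,w_l]/(w_1^q,\ldots,w_l^q,f_1^Q,\ldots,f_r^Q).
\]
This ring is spanned by products $f_1^{\alpha_1}\cdots f_r^{\alpha_r}g'$, with $\alpha_i<Q$ and $g'$ a form of degree at most $t_R(q)$. Hence
\[
\deg g\leq t_R(q)+(Q-1)\sum_i\deg f_i\leq t_R(q)+Dj\leq t_R(q)+\deg M,
\]
as required.
\end{proof}

To make the grading standard, we replace each variable of degree $k$ by a suitable form of degree $k$. We analyze this form through modules over a truncated polynomial ring, in the spirit of Han and Monsky \cite{HM}.

\begin{lemma}\label{LemForm}
Let $k\geq1$ and $\rho=k(p-1)$. Let $P=K[z_{ij}\mid1\leq i\leq\rho,\ 1\leq j\leq k]$ be standard graded, with irrelevant ideal $\n$, and let
\[
h=\sum_{i=1}^\rho z_{i1}\cdots z_{ik}.
\]
View $\Lambda=P/\n^{[q]}$ as a graded module over $K[T]/(T^q)$, with $T$ acting as $h$. Then $\Lambda$ is generated in degrees at most $k(\rho-1)(q-1)$, and it has a free direct summand generated in exactly this degree.
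\end{lemma}
\begin{proof}
The algebra $\Lambda$ is Gorenstein, with socle in degree $k\rho(q-1)$. The element $h^{q-1}$ is nonzero in $\Lambda$, since it involves the monomial $(z_{11}\cdots z_{1k})^{q-1}$. So there is a form $x$ of degree $k(\rho-1)(q-1)$ with $xh^{q-1}\neq0$. It generates a free submodule, which is a graded direct summand because $K[T]/(T^q)$ is self-injective.

For the bound on the generators, we need $\tp(\Lambda/h\Lambda)\leq k(\rho-1)(q-1)$. By Lemma \ref{LemRec}(1), applied to $P/(h)$, we may assume that $q=p$. By duality, it is then enough to show that $(0:_\Lambda h)$ vanishes in degrees below $k(p-1)$. Let $T_i=z_{i1}\cdots z_{ik}$. As a $K[T_1,\ldots,T_\rho]$-module, $\Lambda$ is the direct sum of the modules
\[
z^\beta\cdot K[T_1,\ldots,T_\rho]/(T_1^{a_1},\ldots,T_\rho^{a_\rho}),\qquad a_i=p-\max_j\beta_{ij},
\]
where $\beta=(\beta_{ij})$ runs over the matrices with entries in $\{0,\ldots,p-1\}$ that have a zero in each row. If no row of $\beta$ is zero, the summand lives in degrees at least $\rho=k(p-1)$. If the $i$-th row is zero, then $a_i=p$, and replacing the variable $T_i$ by $h$ shows that the summand is free over $K[T]/(T^p)$. In this case its elements killed by $h$ are multiples of $h^{p-1}$, so they also have degree at least $k(p-1)$.
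\end{proof}

\begin{proposition}\label{PropUniv}
For every positively graded algebra $R$, there are a strongly $F$-regular standard graded hypersurface $R''$ and an integer $N$ such that $t_{R''}(q)=t_R(q)+N(q-1)$ for all $q$.
\end{proposition}
\begin{proof}
Adding a redundant variable if necessary, we present $R$ as in Lemma \ref{LemOneEq}, and we form $R'$. For each variable $T$ of $R'$, take a new copy $h_T\in P_T$ of the form of Lemma \ref{LemForm} with $k=\deg T$, and let $\Lambda_T$ be the corresponding truncation. Let $(S,\n)$ be the standard graded polynomial ring $\bigotimes_TP_T$. Substituting $h_T$ for each $T$ in the equation of $R'$ gives a form
\[
F=h_uh_v-G\in S,
\]
where $G$ is nonzero and does not involve the variables of $P_u$ and $P_v$. Set $R''=S/(F)$.

Let $A=\bigotimes_TK[T]/(T^q)$. Then $R''/\n^{[q]}R''$ is the tensor product over $A$ of $\bigotimes_T\Lambda_T$ and the quotient of $R'$ by the $q$-th powers of its variables. By Lemma \ref{LemForm}, there is an integer $N'$, independent of $q$, such that the $A$-module $\bigotimes_T\Lambda_T$ is generated in degrees at most $N'(q-1)$ and has a free summand generated in this degree. Hence $t_{R''}(q)=t_{R'}(q)+N'(q-1)$, and Lemma \ref{LemOneEq} gives the desired formula.

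It remains to prove strong $F$-regularity. Let $z_{ij}$ be the variables of $P_v$, and let
\[
c=\partial F/\partial z_{11}=h_u\,z_{12}\cdots z_{1D}.
\]
Then $R''_c$ is regular. The component of $cF^{q-1}$ that has degree $D(q-1)$ in the variables of $P_u$ is
\[
h_u^{q-1}\cdot\bigl(z_{12}\cdots z_{1D}\,h_v^{q-2}\bigr)\cdot G.
\]
For $q>\deg G$, none of the three factors lies in $\n^{[q]}$. For the middle one, note that $D\geq2$, so that it involves the monomial $z_{12}\cdots z_{1D}(z_{21}\cdots z_{2D})^{q-2}$. The factors are in disjoint sets of variables, so $cF^{q-1}\notin\n^{[q]}$. By Remark \ref{RemFedder}, $\varphi(c)=1$ for some $\varphi\in\cC_e$. The identity $\varphi(cx^q)=x$ shows that $R''$ is reduced and that $c$ is a nonzerodivisor. A reduced $F$-finite ring is strongly $F$-regular if Frobenius splits along one nonzerodivisor $c$ such that the localization at $c$ is regular \cite[Theorem 3.3]{HH}. This completes the proof.
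\end{proof}

\begin{theorem}\label{ThmIrr}
For every $n\geq4$ there is a strongly $F$-regular standard graded hypersurface $(R,\m,K)$ such that $c^\m(\m)-\sin^2(\pi/2n)\in\ZZ$. Both $c^\m(\m)$ and $\gamma(R)$ are algebraic of degree $\phi(2n)/2\geq2$, where $\phi$ is Euler's function.
\end{theorem}
\begin{proof}
Apply Proposition \ref{PropUniv} to the algebra of Proposition \ref{PropAb}, divide by $q$, and take the limit. The number $\sin^2(\pi/2n)=(1-\cos(\pi/n))/2$ has degree $\phi(2n)/2$ over $\QQ$, and $\fpt(\m)$ is an integer by Remark \ref{RemDual}.
\end{proof}

For instance, $n=4$ gives a hypersurface with $c^\m(\m)\in\ZZ+(2-\sqrt2)/4$. We end with two problems that our methods leave open.

\begin{question}
Does the inequality $s(R)\geq2\e(R)(1-\gamma(R))^d/d!$ hold for every $F$-finite $F$-pure local ring of dimension $d\geq2$ with $\gamma(R)<1$?
\end{question}

\begin{question}
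Can an $F$-threshold be transcendental?
\end{question}

\end{document}
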